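\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\GS}{\mathfrak S}
\newcommand{\CH}{\mathcal H}
\newcommand{\CB}{\mathcal B}
\newcommand{\SE}{\mathsf S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed-state entanglement of free fermions]
{On the mixed-state entanglement of some free-fermion ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fermi gas, entanglement measures, Widom's formula, XX chain}
\subjclass[2020]{Primary 81P42; Secondary 47B10, 47B35, 82B10}

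\begin{abstract}
For adjacent regions of size $\alpha$ in the free Fermi gas on $\R^d$ we prove that the distillable entanglement, the entanglement cost and the entanglement of purification all equal one half of the mutual information up to $O(\alpha^{d-1})$. Hence they obey Widom's formula on the common boundary. The Markov gap is shown to have exact order $\alpha^{d-1}$. For the XX chain we prove that twice the entanglement of purification minus the mutual information tends to a positive universal constant.
\end{abstract}

\maketitle

\section{Introduction}

The entanglement of a pure state shared by two parties is measured by one number, the entropy of either part. For the ground state of the free Fermi gas in $\R^d$ this number is well understood. If one party holds a region of linear size $\alpha$, then it grows as $\alpha^{d-1}\log\alpha$, with a coefficient conjectured in \cite{GK} and confirmed in \cite{LSS} by means of Widom's trace formula \cite{Sob1}. The picture changes when two regions $A$ and $B$ leave a part $C$ of the space uncovered. Their joint state is mixed, and one has to distinguish between the rate at which Bell pairs can be extracted from it (the distillable entanglement $E_D$), the rate at which they are consumed in preparing it (the entanglement cost $E_C$), and the least entanglement entropy of its purifications (the entanglement of purification $E_P$). See \cite{HHHH}, \cite{THLD} for background. These quantities are defined by optimization problems that can rarely be solved.

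For adjacent intervals in a critical system with central charge $c$, the law $E_P\sim\frac c6\log\alpha$ was proposed in \cite{CMTU} and tested numerically on Gaussian purifications in \cite{CHH}. Zou, Siva, Soejima, Mong and Zaletel \cite{ZSSMZ} introduced the non-negative quantities
\begin{equation}\label{gh:eq}
g=2E_P-I(A:B),\qquad h=S_R-I(A:B),
\end{equation}
where $I(A:B)$ is the mutual information and $S_R$ is the reflected entropy of \cite{DF}. The second one is now called the Markov gap. They proved that $g=0$ exactly when the state of $A,B,C$ is a product of three bipartite pure states. They also predicted, with numerical support, that for three blocks of a critical spin chain $g$ converges to a universal constant. Very recently Yang, Falstin and Dai \cite{YFD} argued, by counting one-dimensional channels and by numerics, that $h$ grows linearly in $\alpha$ for a planar Fermi gas. Rigorous bounds for several entanglement measures in quantum field theory can be found in \cite{HS}.

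We know of no published proof of these predictions, nor of any determination of the leading term of $E_D$ or $E_C$ for adjacent regions of a Fermi gas. General inequalities do not suffice. For two adjacent intervals of the same length the hashing bound $E_D\ge S(B)-S(AB)$ gives only $o(\log\alpha)$, whereas the bound $E_P\le S(A)$ gives $\frac13\log\alpha$. The true answer turns out to be halfway between.

Let $\Omega\subset\R^d$, $d\ge1$, be the Fermi sea, and let
\begin{equation}\label{P:eq}
P_\alpha=\chi_\Omega(-i\alpha^{-1}\nabla),\qquad \alpha\ge1,
\end{equation}
be the Fermi projection. Passing from $P_1$ to $P_\alpha$ is the same as dilating $A$ and $B$ by the factor $\alpha$. We treat at once all \emph{admissible} measures $E$, see Definition \ref{adm:defn}. They include $E_D$, $E_C$, $E_P$, the entanglement of formation, the squashed entanglement and the relative entropy of entanglement.

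Section \ref{general:sect} is independent of the model. Its main result, Theorem \ref{upper:thm}, bounds $|E-\frac12I(A:B)|$ and $h$ by Schatten--von Neumann quasi-norms of a single commutator $[U,P]$, where $U$ is a unitary that winds once as one passes through $A$, $B$ and $C$. We correct $U$ to a unitary commuting with $P$, and the spectral projections of the latter sort the fermionic modes into three groups, each shared essentially by two parties. Unitaries of this kind are familiar from the theory of the quantum Hall effect \cite{ASS}, and their compressions have been used to construct Wannier functions \cite{HL}. Lower bounds for $g$ and $h$ are given in Theorem \ref{lower:thm}.

In Section \ref{gas:sect} these bounds are applied to the projection \eqref{P:eq}. If $A$, $B$ and $C$ are Lipschitz, then
\begin{equation}\label{area:eq}
E=\tfrac12I(A:B)+O(\alpha^{d-1}),\qquad S_R=I(A:B)+O(\alpha^{d-1}),
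\end{equation}
see Corollary \ref{area:cor}. For piecewise smooth boundaries this yields
\begin{equation}\label{widom:eq}
E=\frac1{12}\Bigl(\frac{\alpha}{2\pi}\Bigr)^{d-1}\log\alpha
\int_{\partial A\cap\partial B}\int_{\partial\Omega}|\mathbf n_x\cdot\mathbf n_\xi|\,dS_\xi\, dS_x+o(\alpha^{d-1}\log\alpha),
\end{equation}
see Theorem \ref{widom:thm}. In particular, the entanglement of adjacent regions is reversible to leading order: $E_D/E_C\to1$. Theorem \ref{sharp:thm} shows that $h$ has exact order $\alpha^{d-1}$ for every $C^1$ Fermi surface, which confirms the order predicted in \cite{YFD}.

In Section \ref{circle:sect} we prove the prediction of \cite{ZSSMZ} for the periodic XX chain with $N$ sites:
\[
g=g_*+O(N^{-1/4}),
\]
where $g_*>0$ depends neither on the filling nor on the proportions of the three blocks. The same constant appears for the continuum gas on a circle. We do not compute $g_*$ (the numerical value in \cite{ZSSMZ} is $0.899$) or the coefficient of $\alpha^{d-1}$ in $h$.

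A few words on notation. Logarithms are natural, so a Bell pair counts as $\log2$. The identity operator is $1$, and $\CB(x,r)$ is the open ball of radius $r$ about $x$. We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$, and $c$ stands for various positive constants. None of the constants depends on the large parameters $\alpha$, $n$, $N$.

\section{General estimates for quasi-free states}\label{general:sect}

\subsection{Ideals and entropies}
For a compact operator $T$ with singular values $s_j(T)$ put $\|T\|_q=(\sum_js_j(T)^q)^{1/q}$, and let $\GS_q$ be the corresponding ideal. We need three inequalities:
\begin{gather}
\|T_1+T_2\|_q^q\le\|T_1\|_q^q+\|T_2\|_q^q,\qquad 0<q\le1,\label{tri:eq}\\
\|T_1^{1/2}-T_2^{1/2}\|_1\le\|T_1-T_2\|_{1/2}^{1/2},\qquad T_1,T_2\ge0,\label{bks:eq}\\
\sum\nolimits_j|s_j(T_1)-s_j(T_2)|\le\|T_1-T_2\|_1,\label{mirsky:eq}
\end{gather}
see \cite{Rot}, \cite{BKS} and \cite{Sim} respectively.

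Let $\eta(t)=-t\log t-(1-t)\log(1-t)$. Define $f$ on $[0,\frac12]$ by $f(\sqrt{t(1-t)})=\eta(t)$, and put $f(s)=\log2$ for $s>\frac12$. At $s=(2\cosh x)^{-1}$ we have $f'(s)=2x/\sinh x\le2$. Thus by \eqref{mirsky:eq} the functional $\Phi(T)=\frac12\sum_jf(s_j(T))$ satisfies
\begin{equation}\label{lip:eq}
|\Phi(T_1)-\Phi(T_2)|\le\|T_1-T_2\|_1 .
\end{equation}
It is also additive over orthogonal sums.

Fix an orthogonal projection $P$ on a separable Hilbert space $\CH$. Let $F$ be another projection, with $[F,P]\in\GS_1$. The singular values of $[F,P]$ are those of $(1-F)PF$, each taken twice, and $|(1-F)PF|^2=FPF-(FPF)^2$. Therefore
\begin{equation}\label{SE:eq}
\SE(F):=\tr\eta(FPF)=\Phi([F,P])=\SE(1-F).
\end{equation}
Let $F_k$ be the spectral projection of $FPF$ for the interval $[k^{-1},1-k^{-1}]$. The same computation, applied to $F-F_k$, shows that
\begin{equation}\label{finite:eq}
F_k\le F,\qquad \operatorname{rank}F_k<\infty,\qquad \|[F-F_k,P]\|_1\to0 .
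\end{equation}

\subsection{Entanglement measures}
A trace class operator $0\le D\le1$ is the covariance of a unique gauge-invariant quasi-free density operator on the fermionic Fock space, and the entropy of that state is $\tr\eta(D)$. The Fock space of an ordered orthogonal sum is identified with the tensor product of Fock spaces by exterior multiplication (the Jordan--Wigner identification). The marginal on a group of consecutive factors is then quasi-free, and its covariance is the compression of $D$. Entanglement always refers to this tensor product, and no superselection rule is imposed.

Throughout this section $\chi_A,\chi_B,\chi_C$ are orthogonal projections on $\CH$ with sum $1$, and
\begin{equation}\label{trace:eq}
(\chi_A+\chi_B)P\in\GS_1 .
\end{equation}
For an operator $T$ we write $T_{XY}=\chi_XT\chi_Y$. Let $D$ be the compression of $P$ to $\ran\chi_A\oplus\ran\chi_B$, and let $\rho=\rho_{AB}$ be the state with covariance $D$. As usual, $S(X)$ is the entropy of the system $X$, $S(X|Y)=S(XY)-S(Y)$, $I(X:Z)=S(X)-S(X|Z)$ and $I(X:Z|Y)=S(X|Y)-S(X|YZ)$.

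\begin{defn}\label{adm:defn}
A functional $E$ on bipartite states is \emph{admissible} if
\begin{enumerate}
\item it is invariant under local unitaries and does not increase when a party discards a tensor factor;
\item $E\ge S(B)-S(AB)$ for states of finite-dimensional systems;
\item $E\le S(A)$ for pure states.
\end{enumerate}
\end{defn}

For $E_D$ property (2) is the hashing inequality \cite{DW}. The other measures listed in the Introduction, and also $\frac12I(A:B)$, dominate $E_D$ in finite dimensions, and for all of them (1) and (3) are standard, see \cite{HHHH}, \cite{THLD}. Recall that $E_P$ is the infimum of $S(AR_1)$ over all pure states of $AR_1BR_2$ with marginal $\rho$.

The Hilbert--Schmidt operator $\sqrt\rho$ is a unit vector of the doubled system $ABB^*A^*$, and $S_R$ is the entropy of $AA^*$ in this vector. The vector is quasi-free with covariance
\begin{equation}\label{sharpP:eq}
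P^\sharp=\begin{pmatrix}D&G\\G&1-D\end{pmatrix},\qquad G=(D-D^2)^{1/2}=|\chi_CP(\chi_A+\chi_B)|\in\GS_1,
\end{equation}
and $S_R=\Phi([\chi_A\oplus\chi_A,P^\sharp])$, see \cite{BC}. Note that
\begin{equation}\label{G2:eq}
(G^2)_{AB}=P_{AC}P_{CB}.
\end{equation}

The following facts concern finite-dimensional systems. We denote the Bures distance by $\beta(\rho,\sigma)=(2-2\|\sqrt\rho\sqrt\sigma\|_1)^{1/2}$.

\begin{prop}\label{qi:prop}
\begin{enumerate}
\item (See \cite{Wat}.) The metric $\beta$ does not increase under channels, and it equals the least distance between purifications (Uhlmann's theorem). Moreover, $\beta(\rho,\sigma)^2\le\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1\le2\beta(\rho,\sigma)$, and $\beta(\rho_{XZ},\rho_X\otimes\rho_Z)^2\le I(X:Z)$.
\item (See \cite{FR}.) For any state $\rho_{XYZ}$ there is a channel $\mathcal R$ from $Y$ to $XY$ such that $\beta(\rho_{XYZ},\mathcal R\rho_{YZ})^2\le I(X:Z|Y)$.
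\item (See \cite{THLD}, \cite{Wat}.) $E_P$ does not increase under local channels. If $\beta(\rho,\sigma)\lesssim\varepsilon\le\frac12$ and the total dimension is $M$, then $|E_P(\rho)-E_P(\sigma)|\lesssim\varepsilon\log(M/\varepsilon)$. The same bound holds for the entropy.
\end{enumerate}
\end{prop}

\subsection{Upper bounds}
Put $\omega_A=1$, $\omega_B=e^{2\pi i/3}$, $\omega_C=e^{4\pi i/3}$.

\begin{defn}
A unitary $U$ on $\CH$ is \emph{adapted} if $[U,P]$ is compact, the operator $PUP$ on $\ran P$ has index zero, and for each $X=A,B,C$,
\[
[U,\chi_X]=0,\qquad \re(\overline{\omega}_XU)\le-\tfrac12\quad\text{on }\ran\chi_X .
\]
\end{defn}

Fix $q\in(0,1]$ and an adapted $U$ with $[U,P]\in\GS_q$. We write $T_1\approx T_2$ if
\[
\|T_1-T_2\|_q^q\lesssim\|[U,P]\|_q^q
\]
with a constant depending only on $q$. By \eqref{tri:eq} such relations can be added, and they can be multiplied by contractions.

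\begin{lem}\label{pi:lem}
There are orthogonal projections $\Pi_A,\Pi_B,\Pi_C$ with sum $1$ which commute with $P$ and satisfy
\[
\Pi_X\chi_X\approx0,\qquad[\Pi_Y,\chi_X]\approx0\qquad\text{for all }X,Y .
\]
\end{lem}

\begin{proof}
Let $P^\perp=1-P$. The operators $T=PUP$ on $\ran P$ and $T'=P^\perp UP^\perp$ on $\ran P^\perp$ are Fredholm. As $T\oplus T'$ is a compact perturbation of $U$, both indices vanish. Hence $T=V|T|$ and $T'=V'|T'|$ with unitary $V$, $V'$. We have $V-T=V(1-|T|)$ and
\[
0\le1-|T|\le1-|T|^2=|P^\perp UP|^2,
\]
so that $s_j(V-T)\le s_j([U,P])$. The same is true for $V'-T'$. Thus the unitary $\tilde U=V\oplus V'$ commutes with $P$, and $\tilde U\approx U$.

Let $\Pi_X$ be the spectral projection of $\tilde U$ for the arc $\{\omega_Xe^{i\theta}:-\pi/3\le\theta<\pi/3\}$. Put $\tilde Z=1+\re(\overline\omega_X\tilde U)$ and $Z=1+\re(\overline\omega_XU)$. Then $\tilde Z\ge\frac32$ on $\ran\Pi_X$, and $0\le Z\le\frac12$ on $\ran\chi_X$. Iterating the identity $\tilde Z\Pi_X\chi_X-\Pi_X\chi_XZ=\Pi_X(\tilde Z-Z)\chi_X$, we obtain
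\[
\Pi_X\chi_X=\sum_{k=0}^\infty\tilde Z^{-k-1}\Pi_X(\tilde Z-Z)\chi_XZ^k,
\]
with the inverse taken on $\ran\Pi_X$. By \eqref{tri:eq} this gives $\Pi_X\chi_X\approx0$.

It remains to check that $\Pi_Y\chi_X\Pi_{Y'}\approx0$ for $Y\ne Y'$. This is clear if $X$ is $Y$ or $Y'$. Otherwise $\chi_X=1-\chi_Y-\chi_{Y'}$, and the relation follows from those two cases.
\end{proof}

\begin{thm}\label{upper:thm}
Assume \eqref{trace:eq}, and let $U$ be adapted. Then for every admissible $E$,
\[
\bigl|E(\rho)-\tfrac12I(A:B)\bigr|\lesssim\|[U,P]\|_1,\qquad 0\le h\lesssim\|[U,P]\|_{1/2}^{1/2},
\]
with absolute constants.
\end{thm}

\begin{proof}
Introduce the trace class operators
\[
K_A=P_{BC}-P_{CB},\qquad K_B=P_{CA}-P_{AC},\qquad K_C=P_{AB}-P_{BA},
\]
so that
\begin{equation}\label{K:eq}
[\chi_A,P]=K_C-K_B,\qquad[\chi_B,P]=K_A-K_C,\qquad[\chi_C,P]=K_B-K_A .
\end{equation}
By Lemma \ref{pi:lem}, $\Pi_AP_{AB}\approx0$ and $\Pi_BP_{AB}\approx\chi_AP\Pi_B\chi_B\approx0$. Consequently $P_{AB}\approx\Pi_CP_{AB}\approx P_{AB}\Pi_C$, and likewise for the other blocks. Thus
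\begin{equation}\label{PiK:eq}
K_X\approx\Pi_XK_X\approx\Pi_XK_X\Pi_X,\qquad\Pi_YK_X\approx0\quad(Y\ne X).
\end{equation}

Next we construct two projections. The operator $M=\chi_A\Pi_C\chi_A$ satisfies $0\le M\le\chi_A$ and $M^2\approx M\approx\Pi_C\chi_A$. Let $F$ be its spectral projection for $(\frac12,1]$. Since $|F-M|\le2(M-M^2)$, we have $F\approx\Pi_C\chi_A$. In the same way we get $F'\approx\Pi_B\chi_C$ from $\chi_C\Pi_B\chi_C$. The projections $\Pi_Y$ commute with $P$, so \eqref{K:eq} and \eqref{PiK:eq} give
\begin{equation}\label{FF:eq}
F\le\chi_A,\quad[F,P]\approx K_C,\qquad F'\le\chi_C,\quad[F',P]\approx K_B .
\end{equation}

Take $q=1$ and put $\nu=\|[U,P]\|_1$. By \eqref{lip:eq}, \eqref{SE:eq} and \eqref{K:eq}--\eqref{FF:eq},
\begin{align*}
\SE(\chi_B)&=\Phi(\Pi_AK_A\Pi_A-\Pi_CK_C\Pi_C)+O(\nu)=\Phi(K_A)+\Phi(K_C)+O(\nu),\\
\SE(F+\chi_B)&=\Phi(K_A)+O(\nu),\\
\SE(F'+\chi_A)&=\Phi(K_C)+O(\nu).
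\end{align*}

Let $F_k\le F$, $F'_k\le F'$ and $F''_k\le\chi_B$ be the finite rank approximations \eqref{finite:eq}. Order the modes as $\chi_A-F_k$, $F_k$, $F_k''$, $\chi_B-F_k''$, and discard the first and the last group. By (1) and (2) of Definition \ref{adm:defn},
\[
E(\rho)\ge\SE(F''_k)-\SE(F_k+F''_k)\longrightarrow\SE(\chi_B)-\SE(F+\chi_B)=\Phi(K_C)+O(\nu).
\]
For the opposite bound, compress $P$ to $\ran F'_k\oplus\ran\chi_A\oplus\ran\chi_B$. The corresponding quasi-free state extends $\rho$. Give its first factor to the party $A$ and a purifying system to the party $B$. By (1) and (3),
\[
E(\rho)\le\SE(F'_k+\chi_A)\longrightarrow\SE(F'+\chi_A)=\Phi(K_C)+O(\nu).
\]
Hence $E(\rho)=\Phi(K_C)+O(\nu)$ for every admissible $E$. Since $\frac12I(A:B)$ is admissible, the first bound follows.

Now take $q=\frac12$, and note that $\nu\le\|[U,P]\|_{1/2}^{1/2}$ because $\|[U,P]\|\le1$. By \eqref{G2:eq},
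\[
(G^2)_{AB}=P_{AC}P_{CB}\approx P_{AC}\Pi_B\Pi_AP_{CB}=0 .
\]
The operator $G_0=((G^2)_{AA}+(G^2)_{BB})^{1/2}$ commutes with $\chi_A$, so by \eqref{bks:eq},
\[
\|[\chi_A,G]\|_1\le2\|G-G_0\|_1\le2\|G^2-G_0^2\|_{1/2}^{1/2}\lesssim\|[U,P]\|_{1/2}^{1/2}.
\]
The commutator $[\chi_A\oplus\chi_A,P^\sharp]$ has diagonal entries $\pm K_C$ and off-diagonal entries $[\chi_A,G]$. Therefore $S_R=2\Phi(K_C)+O(\|[U,P]\|_{1/2}^{1/2})$, which gives the upper bound for $h$. The inequality $h\ge0$ is known \cite{DF}, and it is also contained in the next theorem.
\end{proof}

\subsection{Lower bounds}
The first bound below uses the log-determinant form of strong subadditivity, cf.\ \cite{LHAW}. The second rests on a quantitative version of the structure theorem for $g=0$ from \cite{ZSSMZ}.

\begin{thm}\label{lower:thm}
Assume \eqref{trace:eq}. Then
\begin{equation}\label{hlow:eq}
h\ge\tfrac1{12}\|P_{AC}P_{CB}\|_3^3 .
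\end{equation}
If $P$ has finite rank, then, with an absolute constant,
\begin{equation}\label{glow:eq}
g\gtrsim\|P_{AC}P_{CB}\|^8 .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{G2:eq}, $P_{AC}P_{CB}=G_{AA}G_{AB}+G_{AB}G_{BB}$, and $\|G\|\le\frac12$. So it is enough to prove both bounds with $G_{AB}$ in place of $P_{AC}P_{CB}$.

Proof of \eqref{hlow:eq}. Let $0\le\Gamma\le1$ be a covariance on a finite-dimensional space $\CH_1\oplus\CH_2\oplus\CH_3$. We claim that
\begin{equation}\label{cmi:eq}
I(1:3|2)\ge\tfrac1{12}\|\Gamma_{13}\|_3^3 .
\end{equation}
For a positive definite block matrix $M$ let $M^{(12)}$, $M^{(23)}$ be its compressions to $\CH_1\oplus\CH_2$ and $\CH_2\oplus\CH_3$, and put
\[
J(M)=\log\frac{\det M^{(12)}\det M^{(23)}}{\det M_{22}\det M}.
\]
Let $L$ be the Schur complement of $M_{22}$ in $M$, and $R=L_{11}^{-1/2}L_{13}L_{33}^{-1/2}$. Then
\[
J(M)=\log\frac{\det L_{11}\det L_{33}}{\det L}=-\log\det(1-RR^*)\ge\|R\|_2^2\ge\|M\|^{-2}\|L_{13}\|_2^2 .
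\]
The formula $\eta(x)=\int_0^\infty\log\frac{(t+x)(t+1-x)}{t(t+1)}\,dt$ gives
\[
I(1:3|2)=\int_0^\infty\bigl(J(t+\Gamma)+J(t+1-\Gamma)\bigr)dt\ge\int_0^\infty J(t+\Gamma)\,dt .
\]
For $M=t+\Gamma$ we have $L_{13}=\Gamma_{13}-\Gamma_{12}(t+\Gamma_{22})^{-1}\Gamma_{23}$, and the last term has norm at most $t^{-1}$. Thus, with $s_j=s_j(\Gamma_{13})\le1$,
\[
I(1:3|2)\ge\sum_j\int_{2/s_j}^\infty\frac{s_j^2\,dt}{4(1+t)^2}\ge\frac1{12}\sum_js_j^3 ,
\]
as claimed.

In the doubled system $h=I(A:B^*|B)$, since $S(BB^*)=S_R$ and $S(ABB^*)=S(A^*)=S(A)$. Apply \eqref{cmi:eq} to the compressions of $P^\sharp$ to increasing finite-dimensional subspaces exhausting the one-particle spaces of $A$, $B$ and $B^*$. As $D$ and $G$ are of trace class, the entropies converge by \eqref{lip:eq} and \eqref{SE:eq}. In the limit we obtain $h\ge\frac1{12}\|G_{AB}\|_3^3$.

Proof of \eqref{glow:eq}. Now $\rho$ is supported on a tensor product of finite-dimensional spaces. Let $\psi$ be a purification on $AR_1BR_2$, and put $\gamma=2S(AR_1)-I(A:B)$. By purity,
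\[
\gamma=I(R_1:BR_2)+I(A:R_2|B)=I(R_2:AR_1)+I(B:R_1|A),
\]
so both $I(R_1:BR_2)$ and $I(R_2:AR_1)$ are at most $\gamma$. By Proposition \ref{qi:prop}(1), the first bound provides an isometry $V_A:A\to A_1A_2$ such that $V_A\psi$ is within $\sqrt\gamma$ of a product vector $\phi_{A_1R_1}\otimes\phi'_{A_2BR_2}$. By the second bound, the marginal of $\phi'$ on $A_2R_2$ is within Bures distance $2\sqrt\gamma$ of a product state. Hence there is an isometry $V_B:B\to B_2B_1$ such that $V_B\phi'$ is within $2\sqrt\gamma$ of a product $\phi_{A_2B_2}\otimes\phi_{B_1R_2}$. Thus, after these local isometries, $\rho$ is within Bures distance $3\sqrt\gamma$ of a state
\[
\tau=\sigma_{A_1}\otimes|\phi_{A_2B_2}\rangle\langle\phi_{A_2B_2}|\otimes\sigma_{B_1}.
\]

For contractions $O_A$, $O_B$ acting on $A$ and $B$, put
\[
W(\rho)=\tr(\sqrt\rho\,O_A\sqrt\rho\,O_B)-\tr(\rho O_A)\tr(\rho O_B).
\]
The form of $\tau$ shows that $W(\tau)=0$. Since $\|\sqrt\rho-\sqrt\tau\|_2^2\le6\sqrt\gamma$, it follows that $|W(\rho)|\lesssim\gamma^{1/4}$. Let $O_A$, $O_B$ be the occupation numbers of unit vectors $u\in\ran\chi_A$, $v\in\ran\chi_B$. Wick's rule for the covariance \eqref{sharpP:eq} gives $W(\rho)=|\langle u,Gv\rangle|^2$. Therefore $\|G_{AB}\|^8\lesssim\gamma$, and it remains to minimize over $\psi$.
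\end{proof}

\section{The Fermi gas in $\R^d$: semi-classical estimates}\label{gas:sect}

\subsection{Arbitrary regions}
In this section $\CH=L^2(\R^d)$ and $P=P_\alpha$, where $\Omega$ is a bounded Lipschitz domain (a bounded interval if $d=1$). The sets $A,B\subset\CB(0,R)$, $R\ge1$, are non-empty, open and disjoint, with boundaries of measure zero, and $C=\R^d\setminus\overline{A\cup B}$. The projections $\chi_X$ are multiplications by the indicator functions.

The next estimates follow from \cite[Theorem 3.1 and Corollary 4.4]{Sob2}, applied to the symbol $\psi(x)\zeta(\xi)$ with $\zeta\in C_0^\infty(\R^d)$ equal to $1$ on $\Omega$.

\begin{prop}\label{sob:prop}
Let $q\in(0,1]$ and $\alpha\ell\ge\frac18$. Let $\psi$ be a real smooth function supported in a ball of radius $\ell$, with $|\nabla^m\psi|\le c_m\ell^{-m}$ for all $m$. Then
\[
\|\psi P_\alpha\|_q^q\lesssim(\alpha\ell)^d,\qquad\|[\psi,P_\alpha]\|_q^q\lesssim(\alpha\ell)^{d-1},
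\]
with constants depending only on $q$, $\Omega$ and the numbers $c_m$.
\end{prop}

In particular \eqref{trace:eq} holds. The geometry enters our bounds only through the $1$-Lipschitz function
\[
\delta(x)=\max\{\dist(x,A),\dist(x,B),\dist(x,C)\},
\]
which vanishes exactly where all three regions meet.

\begin{thm}\label{gas:thm}
For every admissible $E$ and all $\alpha\ge1$,
\[
\bigl|E(\rho)-\tfrac12I(A:B)\bigr|+h\lesssim\alpha^{d-1}\int_{|x|<2R}\frac{dx}{\delta(x)+\alpha^{-1}},
\]
with a constant depending only on $\Omega$.
\end{thm}

\begin{proof}
Denote the right-hand side by $\mathcal N$. By Theorem \ref{upper:thm} it suffices to find an adapted $U$ with $\|[U,P_\alpha]\|_{1/2}^{1/2}\lesssim\mathcal N$. We sum local bounds over a multi-scale covering, as is done in \cite[Section 4]{Sob2}.

The function $\tau=(\delta+\alpha^{-1})/8$ has Lipschitz constant $\frac18$. By \cite[Section 1.4]{Hor} there is a covering of $\R^d$ by balls $\CB_j=\CB(x_j,\tau_j)$, $\tau_j=\tau(x_j)$, of bounded multiplicity, and a subordinate partition of unity $\psi_j\ge0$ with $|\nabla^m\psi_j|\le c_m\tau_j^{-m}$. Let $\Sigma$ be the finite set of those $j$ for which $\CB_j$ meets $\CB(0,R)$. Since $\tau(x)\le(|x|+2R)/8$, these balls lie in $\CB(0,2R)$.

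To each $j$ we assign a function $\omega_j$ whose values are cube roots of unity. For $j\notin\Sigma$ put $\omega_j=\omega_A=1$. If $j\in\Sigma$ and $\delta(x_j)\ge\alpha^{-1}$, then $\tau_j<\delta(x_j)$, so $\CB_j$ misses one of the three regions, say $X$, and we put $\omega_j=\omega_X$. For the remaining $j$ we have $\frac18\le\alpha\tau_j\le\frac14$, and we put $\omega_j=\omega_B$ on $A$ and $\omega_j=\omega_A$ elsewhere. Define
\[
z=\sum_j\omega_j\psi_j=1+\sum_{j\in\Sigma}(\omega_j-1)\psi_j .
\]
At each point of a region $X$ the number $z$ is a convex combination of the two roots other than $\omega_X$. Hence $\frac12\le|z|\le1$ a.e., and $\re(\overline\omega_Xz)=-\frac12$ on $X$.

We use the second bound of Proposition \ref{sob:prop} when $\omega_j$ is constant, and the first one otherwise. Together with \eqref{tri:eq} this gives
\[
\|[z,P_\alpha]\|_{1/2}^{1/2}\lesssim\sum_{j\in\Sigma}(\alpha\tau_j)^{d-1}\lesssim\alpha^{d-1}\int_{|x|<2R}\frac{dx}{\tau(x)}\lesssim\mathcal N,
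\]
since $\tau$ is comparable with $\tau_j$ on $\CB_j$.

Let $U$ be multiplication by $z/|z|$. With $w=1-|z|^2\in[0,\frac34]$ we have $U=z\sum_{k\ge0}a_kw^k$, where $0<a_k\le1$ are the Taylor coefficients of $(1-w)^{-1/2}$. By the Leibniz rule and \eqref{tri:eq},
\[
\|[w^k,P_\alpha]\|_{1/2}^{1/2}\le2k\,(3/4)^{(k-1)/2}\,\|[z,P_\alpha]\|_{1/2}^{1/2}.
\]
Summing over $k$ we get $\|[U,P_\alpha]\|_{1/2}^{1/2}\lesssim\mathcal N$. Finally, $U-1$ has bounded support and $\Omega$ is bounded, so $P_\alpha(U-1)P_\alpha$ is compact and the index of $P_\alpha UP_\alpha$ is zero. Thus $U$ is adapted.
\end{proof}

\subsection{Lipschitz regions}
An open set is called Lipschitz if near each boundary point it is, in suitable Cartesian coordinates, the epigraph of a Lipschitz function. For $d=1$ this means that near each boundary point it is a half-line.

\begin{lem}\label{geom:lem}
Suppose that $A$, $B$ and $C$ are Lipschitz. Then $\delta^{-1}$ is locally integrable, and $\partial A\cap\partial B\cap\partial C$ has zero $(d-1)$-dimensional measure.
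\end{lem}

\begin{proof}
For $d=1$ the function $\delta$ has no zeros, so let $d\ge2$. First we show that for some $\varepsilon,r_0>0$ every ball $\CB(y,r)$ with $y\in\partial A$, $r\le r_0$, contains a point $y'\in\partial A$ with $\delta(y')\ge\varepsilon r$.

Suppose instead that $\delta<\varepsilon r$ on $\partial A\cap\CB(y,r)$. The points of this set are not in $B$, so they are within $\varepsilon r$ of $\partial B$. If $r_0$ is small, then in $\CB(y,3r)$ the set $B$ is given by $v(x):=x_d-\Psi(\hat x)>0$, where $x=(\hat x,x_d)$, and the Lipschitz constants of $v$ and $\Psi$ are at most $M\ge1$, independent of $y$ and $r$. Thus $|v|\le M\varepsilon r$ on $\partial A\cap\CB(y,r)$. For small $\varepsilon$ the set
\[
Z=\{x:|\hat x-\hat y|<r/(8M),\ |v(x)|<r/8\}
\]
lies in $\CB(y,r)$ and contains $\CB(y,r/(16M))$. It consists of a part of $B$, a layer of measure $O(\varepsilon r^d)$, and the connected set $Z_-=Z\cap\{v<-M\varepsilon r\}$, which misses $\partial A$. Both $A$ and $C$ are Lipschitz and come within $\varepsilon r$ of $y$, so each of them has measure at least $cr^d$ in $Z$. For small $\varepsilon$ both must meet $Z_-$, which is impossible.

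Now cover $\partial A$ by finitely many Lipschitz graphs over cubes in $\R^{d-1}$. By the property just proved and the Lipschitz continuity of $\delta$, there is an integer $k$ such that every small dyadic cube of side $s$ has a dyadic subcube of side $2^{-k}s$ above which $\delta\ge2^{-k}s$. Remove these subcubes and repeat. After $m$ steps we find that $\{y\in\partial A:\delta(y)<c2^{-km}\}$ is covered by $O((2^{k(d-1)}-1)^m)$ sets of diameter $O(2^{-km})$. So for some $\gamma>0$ and all small $r$, the set $\{y\in\partial A:\delta(y)<2r\}$ is covered by $O(r^{1-d+\gamma})$ balls of radius $r$. This proves the second assertion. Any $x$ with $\delta(x)<r$ lies within $r$ of this set. Hence $\{\delta<r\}$ has measure $O(r^{1+\gamma})$, and $\delta^{-1}$ is locally integrable.
\end{proof}

Theorem \ref{gas:thm} and Lemma \ref{geom:lem} give the following.

\begin{cor}\label{area:cor}
If $A$, $B$ and $C$ are Lipschitz, then \eqref{area:eq} holds uniformly over all admissible $E$. In particular, $E_P-E_D$, $E_C-E_D$, $g$ and $h$ are $O(\alpha^{d-1})$.
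\end{cor}

For a subset $\Gamma$ of a Lipschitz boundary put
\[
w(\Gamma)=\frac1{12(2\pi)^{d-1}}\int_\Gamma\int_{\partial\Omega}|\mathbf n_x\cdot\mathbf n_\xi|\,dS_\xi\,dS_x,
\]
where $\mathbf n_x$, $\mathbf n_\xi$ are unit normals. For $d=1$ the integrals count points.

\begin{prop}[\cite{LSS}, see also \cite{Sob3}]\label{lss:prop}
Let $\Lambda$ and $\Omega$ be bounded Lipschitz domains whose boundaries are piecewise $C^1$ and piecewise $C^3$ respectively (bounded intervals if $d=1$). Then
\[
\tr\eta(\chi_\Lambda P_\alpha\chi_\Lambda)=\bigl(w(\partial\Lambda)+o(1)\bigr)\alpha^{d-1}\log\alpha,\qquad\alpha\to\infty .
\]
\end{prop}

\begin{thm}\label{widom:thm}
Let $\Omega$ be as in Proposition \ref{lss:prop}, and let each of $A$, $B$ and the interior of $\overline{A\cup B}$ satisfy the conditions imposed there on $\Lambda$. Then \eqref{widom:eq} holds for every admissible $E$, and also for $\frac12S_R$. For two adjacent intervals it reads $E=(\frac16+o(1))\log\alpha$.
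\end{thm}

\begin{proof}
The set $C$ is Lipschitz, and its boundary is that of $\overline{A\cup B}$. Each boundary point of one of the three regions is a boundary point of another, and by Lemma \ref{geom:lem} the points common to all three form a null set. Therefore
\[
w(\partial A)+w(\partial B)-w(\partial C)=2w(\partial A\cap\partial B).
\]
Proposition \ref{lss:prop} now gives \eqref{widom:eq} for $\frac12I(A:B)$, and Corollary \ref{area:cor} completes the proof.
\end{proof}

\subsection{The order of the Markov gap}
The next theorem shows that the remainder for $S_R$ in \eqref{area:eq} cannot be improved. Its hypothesis always holds if $d=1$ or if $\partial\Omega$ is $C^1$, since then every direction occurs as a normal.

\begin{thm}\label{sharp:thm}
Suppose that $\partial\Omega$ is $C^1$ near a point $\xi_0$, and that the exterior normal $\mathbf n$ at $\xi_0$ is parallel to a line meeting both $A$ and $B$. Then $h\gtrsim\alpha^{d-1}$ for all large $\alpha$.
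\end{thm}

\begin{proof}
Let $Q$ be the Fourier multiplier whose symbol is the indicator of $\{\xi\cdot\mathbf n<0\}$. We claim that $Q_{AC}Q_{CB}\ne0$. The operator $Q$ acts separately on the lines parallel to $\mathbf n$, and on each line its kernel off the diagonal is a non-zero multiple of $(s-t)^{-1}$. The lines that meet both $A$ and $B$ form a non-empty open set. On such a line the kernel of $Q_{AC}Q_{CB}$ is a non-zero multiple of
\[
\int_C\frac{dy}{(s-y)(t-y)}=\frac{\varphi(s)-\varphi(t)}{t-s},\qquad\varphi(s)=\int_C\Bigl(\frac1{s-y}+\frac y{1+y^2}\Bigr)dy,
\]
where $s\in A$, $t\in B$, and the integrals are taken along the line. Since $\varphi'<0$ on $A$, the kernel does not vanish identically, and the claim follows.

Choose bounded functions $u\in L^2(A)$, $v\in L^2(B)$ with $\langle u,Q\chi_CQv\rangle=2$. For $\xi\in\partial\Omega$ put $u_\xi=e^{i\alpha\xi\cdot x}u$ and $v_\xi=e^{i\alpha\xi\cdot x}v$. Then
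\[
\langle u_\xi,P_{AC}P_{CB}v_\xi\rangle=\langle u,Q'\chi_CQ'v\rangle,\qquad Q'=\chi_{\alpha(\Omega-\xi)}(-i\nabla).
\]
As $\alpha\to\infty$ and $\xi\to\xi_0$ along $\partial\Omega$, the symbol of $Q'$ tends a.e.\ to that of $Q$, so $Q'\to Q$ strongly. Thus the modulus of the last expression is at least $1$ for large $\alpha$ and all $\xi$ in a fixed neighbourhood of $\xi_0$ in $\partial\Omega$.

In this neighbourhood pick at least $c\alpha^{d-1}$ points $\xi_k$ at mutual distances at least $\alpha^{-1}$. By the Plancherel--P\'olya inequality, $\{u_{\xi_k}\}$ and $\{v_{\xi_k}\}$ are Bessel systems with constants independent of $\alpha$. Consequently
\[
\|P_{AC}P_{CB}\|_3^3\gtrsim\sum_k|\langle u_{\xi_k},P_{AC}P_{CB}v_{\xi_k}\rangle|^3\gtrsim\alpha^{d-1},
\]
and \eqref{hlow:eq} gives the result.
\end{proof}

\section{Fermions on the circle: the universal limit}\label{circle:sect}

Let $\lambda$ be the normalized Lebesgue measure on the unit circle $\T$. Fix $\kappa\in(0,\frac13]$, and divide $\T$ into half-open arcs $A,B,C$, listed counterclockwise, each of $\lambda$-measure at least $\kappa$. For a measure $\mu$ on $\T$ and a finite-dimensional subspace $V\subset L^2(\mu)$, let $g(V,\mu)$ be the quantity \eqref{gh:eq} for the projection onto $V$. Denote by $V_n$ the space of polynomials of degree less than $n$.

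The pair $(V_n,\lambda)$ describes the ground state of $n$ free fermions on the circle. Let $\mu_N$ be the uniform probability measure on the $N$-th roots of unity. Then $(V_n,\mu_N)$ describes the lowest state with $n$ spins up of the periodic XX chain
\[
H=-\sum_{j=1}^N(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}).
\]
Indeed, if the sites are numbered starting from the first site of $A$, the Jordan--Wigner transformation \cite{LSM} turns this state into the Slater determinant of $V_n$, up to one-site phases. So $g(V_n,\mu_N)$ is the value of $g$ for the three blocks of spins. For even $N$ the ground state corresponds to $n=N/2$.

Our aim is to compare different $n$, $N$ and different arcs. Constants in this section may depend on $\kappa$.

\subsection{Changes near the endpoints}
The first lemma says that $g$ hardly depends on how small neighbourhoods of the endpoints are shared between the parties. The use of sums of conditional entropies to move a boundary is borrowed from the entanglement bootstrap \cite{SKK}.

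Let $\psi$ be a pure state of six systems $J_1,A_0,J_2,B_0,J_3,C_0$, and let $\Delta(\psi)$ be the largest of the numbers
\[
S(J_1|C_0)+S(J_1|A_0),\quad S(J_2|A_0)+S(J_2|B_0),\quad S(J_3|B_0)+S(J_3|C_0).
\]
By a \emph{sharing} we mean a triple of isometries $J_1\to c_1a_1$, $J_2\to a_2b_2$, $J_3\to b_3c_3$. It defines a state $\rho$ of the two parties $A=a_1A_0a_2$ and $B=b_2B_0b_3$.

\begin{lem}\label{share:lem}
Let $m,M\ge1$ and $\varepsilon,\vartheta\in(0,\frac12)$. Suppose that all the systems have dimension at most $e^M$, that $\Delta(\psi)\le\varepsilon^2$, and that for $X=A,B$ there is a projection $Q_X$ on $X$ of rank at most $e^m$ with $\tr\rho(1-Q_X)\le\vartheta^4$. Then
\[
|g(A:B)-g(A_0J_2:B_0)|\lesssim\varepsilon\bigl(m+\log\varepsilon^{-1}\bigr)+\vartheta\bigl(M+\log\vartheta^{-1}\bigr).
\]
\end{lem}

\begin{proof}
Put $A'=A_0a_2$, $B'=b_2B_0$ and $R=J_3C_0J_1$. The state of $A'B'R$ is pure, so
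\[
g(A':B')=S(R)+\inf\bigl(S(R_1|A')+S(R_2|B')\bigr),
\]
where the infimum is over the isometries $R\to R_1R_2$. By strong subadditivity and purity,
\[
0\le S(R_1|A_0)-S(R_1|A')\le I(R:J_2|A_0)=S(J_2|A_0)+S(J_2|B_0)\le\varepsilon^2,
\]
and similarly for $R_2$ and $B_0$. Thus, up to $2\varepsilon^2$, the number $g(A':B')$ equals the same expression with $A_0,B_0$ in place of $A',B'$, and that expression does not depend on the sharing. Comparing with the sharing in which $b_2$ is trivial, we get
\begin{equation}\label{step1:eq}
|g(A':B')-g(A_0J_2:B_0)|\le2\varepsilon^2 .
\end{equation}

Next, by the chain rule, strong subadditivity and purity,
\[
I(a_1:B|A')\le I(J_1:J_2B_0J_3|A_0)=S(J_1|A_0)+S(J_1|C_0)\le\varepsilon^2,
\]
and in the same way $I(b_3:A'|B')\le\varepsilon^2$. The sum of these two quantities is $I(A:B)-I(A':B')$, so this difference lies in $[0,2\varepsilon^2]$. Moreover, Proposition \ref{qi:prop}(2), used twice, gives channels $A'\to A$ and $B'\to B$ that take $\rho_{A'B'}$ to a state $\sigma$ with $\beta(\sigma,\rho)\le2\varepsilon$. By monotonicity,
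\begin{equation}\label{step2:eq}
E_P(\sigma)\le E_P(\rho_{A'B'})\le E_P(\rho).
\end{equation}

For $X=A,B$ consider the channel $x\mapsto Q_XxQ_X+\tr((1-Q_X)x)\,\pi_X$, where $\pi_X$ is a fixed state supported on $\ran Q_X$. Let $\tilde\rho$, $\tilde\sigma$ be the images of $\rho$, $\sigma$ under the product of these channels. Then $\|\rho-\tilde\rho\|_1\lesssim\vartheta^2$, so $\beta(\rho,\tilde\rho)\lesssim\vartheta$. Also $\beta(\tilde\rho,\tilde\sigma)\le2\varepsilon$, and these two states are supported on $\ran Q_A\otimes\ran Q_B$. By Proposition \ref{qi:prop}(3),
\[
E_P(\rho)-E_P(\sigma)\le E_P(\rho)-E_P(\tilde\sigma)\lesssim\vartheta\bigl(M+\log\vartheta^{-1}\bigr)+\varepsilon\bigl(m+\log\varepsilon^{-1}\bigr).
\]
By \eqref{step2:eq} the same bound holds for $|E_P(\rho)-E_P(\rho_{A'B'})|$, and hence for $|g(A:B)-g(A':B')|$. It remains to use \eqref{step1:eq}.
\end{proof}

\subsection{Quadrature measures}
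For a bounded function $\varphi$ and a measure $\mu$, let $M^\mu(\varphi)$ be the operator on $V_n\subset L^2(\lambda)$ with the quadratic form $\int|p|^2\varphi\,d\mu$. For an arc $X$ the operator $M^\lambda(\chi_X)$ is unitarily equivalent to the prolate matrix, for which the following is known.

\begin{prop}[\cite{KRD}]\label{krd:prop}
Let $n\ge2$ and $\varepsilon\in(0,\frac12)$. The number of eigenvalues of $M^\lambda(\chi_X)$ in $(\varepsilon,1-\varepsilon)$ is $O(\log n\,\log\varepsilon^{-1})$, uniformly in the arc $X$.
\end{prop}

\begin{lem}\label{quad:lem}
Let $\mu$ be a probability measure on $\T$ whose Fourier coefficients satisfy
\begin{equation}\label{quad:eq}
\hat\mu(k)=0\quad(0<|k|<n),\qquad|\hat\mu(k)|\le c_0^{-1}e^{-c_0n}\quad(n\le|k|\le(1+c_0)n)
\end{equation}
with some $c_0>0$. Then $|g(V_n,\mu)-g(V_n,\lambda)|\lesssim n^{-1/4}$, with a constant depending only on $c_0$ and $\kappa$.
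\end{lem}

\begin{proof}
We may assume that $n$ is large. Put $r=n^{-7/8}$, and measure lengths by $\lambda$. Let $J_1,J_2,J_3$ be the arcs of length $2r$ centred at the initial points of $A,B,C$, and let $A_0,B_0,C_0$ be the remaining parts of $A,B,C$. For any arc $X$ let $\varphi_X$ be the convolution of $\chi_X$ with a fixed non-negative smooth mollifier, scaled so that its support has length $r$. Below $\nu$ stands for $\mu$ or $\lambda$. By \eqref{quad:eq}, $M^\nu(1)=1$.

The matrix entries of $M^\mu(\varphi_X)-M^\lambda(\varphi_X)$ are the sums $\sum_{|k|\ge n}\hat\varphi_X(j-k)\hat\mu(k)$ with $|j|<n$. The terms with $|k|\le(1+c_0)n$ are exponentially small. In the others $|j-k|>c_0n$, and $|\hat\varphi_X(l)|\lesssim(r|l|)^{-K}$ for every $K$. Therefore
\begin{equation}\label{close:eq}
\|M^\mu(\varphi_X)-M^\lambda(\varphi_X)\|=O(n^{-\infty}).
\end{equation}

\emph{Step 1: six parties.} Let $W^\nu:V_n\to V_n^{\oplus6}$ be the isometry with the components $M^\nu(\varphi_X)^{1/2}$, $X=J_1,A_0,J_2,B_0,J_3,C_0$. The exterior product of the images of $1,z,\dots,z^{n-1}$ is a unit vector $\psi^\nu$ in a tensor product of six Fock spaces, each of dimension $2^n$. By \eqref{close:eq},
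\begin{equation}\label{psi:eq}
\|\psi^\mu-\psi^\lambda\|\le n\|W^\mu-W^\lambda\|=O(n^{-\infty}).
\end{equation}

Since $M^\nu(\varphi_{J_2})=M^\nu(\chi_A\varphi_{J_2})+M^\nu(\chi_B\varphi_{J_2})$, there is an isometry $V_n\to V_n\oplus V_n$ that takes the square root of the left-hand side to the pair of square roots of the two summands. The same is true for $J_1$ and $J_3$. The second quantizations of these isometries form a sharing of $\psi^\nu$.

After the sharing, the three components that belong to $A$ make up an operator $W_A$ with $W_A^*W_A=M^\nu(\chi_A)$, and similarly for $B$. The state of $AB$ is quasi-free, and its covariance has the blocks $W_XW_Y^*$. The covariance for the pair $(V_n,\nu)$ has the same form, with $W_X$ replaced by the map $p\mapsto\chi_Xp\in L^2(\nu)$, for which $W_X^*W_X$ is again $M^\nu(\chi_X)$. Hence the two states differ by local isometries of their supports, and $g(A:B)=g(V_n,\nu)$.

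\emph{Step 2: counting eigenvalues.} Put $\varepsilon_0=n^{-100}$. The trace of $M^\lambda(\chi_X)$ is $n\lambda(X)$. So by Proposition \ref{krd:prop}, the number of its eigenvalues exceeding $\varepsilon_0$ and the number of those not less than $1-\varepsilon_0$ are both $n\lambda(X)+O(\log^2n)$. Let $T$ be one of the operators $M^\nu(\chi_A)$, $M^\nu(\chi_B)$, $M^\lambda(\varphi_X)$ with $X=A_0,B_0,C_0$. Using \eqref{close:eq} and inequalities such as $\varphi_{A_0}\le\chi_A\le\varphi_{J_1}+\varphi_{A_0}+\varphi_{J_2}$, we find arcs $X_\pm$ with $\lambda(X_+)-\lambda(X_-)\lesssim r$ and
\[
M^\lambda(\chi_{X_-})-\varepsilon_0\le T\le M^\lambda(\chi_{X_+})+\varepsilon_0 .
\]
By the min-max principle, $T$ has $O(nr)=O(n^{1/8})$ eigenvalues in $(2\varepsilon_0,1-2\varepsilon_0)$.

The non-zero eigenvalues of the covariance of $A$ are those of $M^\nu(\chi_A)$. Let $Q_A$ project onto the states in which the eigenmodes with eigenvalue at most $2\varepsilon_0$ are empty, and those with eigenvalue at least $1-2\varepsilon_0$ are occupied. Then $\log\operatorname{rank}Q_A\lesssim n^{1/8}$ and $\tr\rho(1-Q_A)\le2n\varepsilon_0$. Define $Q_B$ in the same way.

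\emph{Step 3: the bound for $\Delta$.} By rotation invariance, $s(\ell)=\tr\eta(M^\lambda(\varphi_X))$ depends only on $\ell=\lambda(X)$. The construction of Step 1 can be carried out for any partition of $\T$ into arcs, and then $s(\ell)$ is the entropy of any cyclically consecutive group of arcs of total length $\ell$. Strong subadditivity therefore gives
\[
s(\ell+2t)+s(\ell)\le2s(\ell+t),\qquad \ell,t\ge0,\quad\ell+2t\le1 .
\]
As $s$ is continuous and $s(0)=0$, it is concave, and $s(\ell+2r)-s(\ell)\le2r\,s(\ell)/\ell$. If $\ell$ is the length of $A_0$, $B_0$ or $C_0$, then $\ell\ge\kappa/2$ and, by Step 2, $s(\ell)\lesssim n^{1/8}$. Thus $\Delta(\psi^\lambda)\lesssim n^{-3/4}$. By \eqref{psi:eq} and Proposition \ref{qi:prop}(3), the same holds for $\psi^\mu$.

Now apply Lemma \ref{share:lem} to $\psi^\nu$, with $\varepsilon$, $m$ and $M$ constant multiples of $n^{-3/8}$, $n^{1/8}$ and $n$, and with $\vartheta=n^{-10}$. It shows that $g(V_n,\nu)$ differs by $O(n^{-1/4})$ from the value of $g(A_0J_2:B_0)$ in the state $\psi^\nu$. By \eqref{psi:eq} and Proposition \ref{qi:prop}(3), these values for $\nu=\mu$ and $\nu=\lambda$ differ by $O(n^{-\infty})$.
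\end{proof}

\subsection{Convergence}
To change the particle number and the arcs we combine Lemma \ref{quad:lem} with two exact symmetries. First, $g(V,\mu)$ does not change when $V$ is multiplied by a unimodular function. Second, for finitely supported $\mu$ we have $g(V^\perp,\mu)=g(V,\mu)$. Indeed, the state with covariance $1-P$ is obtained from the one with covariance $P$ by flipping all occupation numbers, applying one-site phases and taking the complex conjugate.

For a finite Blaschke product $\Theta$ let $K_\Theta=H^2\ominus\Theta H^2$, where $H^2$ is the Hardy space.

\begin{prop}[\cite{Cla}]\label{clark:prop}
Let $\Theta(0)=0$, and let $\mu_\Theta$ have mass $|\Theta'(\zeta)|^{-1}$ at each point $\zeta\in\T$ with $\Theta(\zeta)=1$. Then $(1-\Theta(z))^{-1}=\sum_{k\ge0}\hat\mu_\Theta(k)z^k$ for $|z|<1$, and the restriction map $K_\Theta\to L^2(\mu_\Theta)$ is unitary.
\end{prop}

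\begin{thm}\label{univ:thm}
There is an absolute constant $g_*>0$ such that
\[
|g(V_n,\lambda)-g_*|\lesssim n^{-1/4},\qquad n\ge1,
\]
and
\[
|g(V_n,\mu_N)-g_*|\lesssim N^{-1/4},\qquad\kappa N\le n\le(1-\kappa)N .
\]
The implied constants depend only on $\kappa$.
\end{thm}

\begin{proof}
Let $g^\circ$ denote the quantity $g$ for a fixed partition into three equal arcs. Let
\[
b(z)=e^{i\theta}\frac{z-a}{1-\bar az},\qquad|a|<1,
\]
be the M\"obius map that takes $A,B,C$ to these arcs. By compactness, $|a|\le1-c$ with $c=c(\kappa)$. Take $n\le m\le2n$, and put
\[
\Theta=z^nb^m,\qquad\tilde\Theta=\Theta\circ b^{-1}=z^m(b^{-1})^n .
\]
We have $K_\Theta=V_n\oplus z^nK_{b^m}$. By Proposition \ref{clark:prop} this is an orthogonal decomposition of $L^2(\mu_\Theta)$, so the two symmetries give
\[
g(V_n,\mu_\Theta)=g(K_{b^m},\mu_\Theta).
\]
Since $|b'(z)|=(1-|a|^2)|1-\bar az|^{-2}$, the map
\[
p\mapsto(1-|a|^2)^{1/2}(1-\bar az)^{-1}\,p\circ b
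\]
is unitary from $L^2(\mu_{\tilde\Theta})$ onto $L^2(\mu_\Theta)$. It takes $V_m$ onto $K_{b^m}$ and respects the two partitions. Therefore
\begin{equation}\label{dual:eq}
g(V_n,\mu_\Theta)=g^\circ(V_m,\mu_{\tilde\Theta}).
\end{equation}

The measure $\mu_\Theta$ satisfies \eqref{quad:eq} with $c_0=c_0(\kappa)$. Indeed, $\Theta$ vanishes to order at least $n$ at the origin, so $\hat\mu_\Theta(0)=1$ and $\hat\mu_\Theta(k)=0$ for $0<k<n$. On the circle $|z|=\frac12$ we have $|\Theta|\le2^{-n}\sigma^m$ with $\sigma=\sigma(\kappa)<1$, and Cauchy's estimate gives $|\hat\mu_\Theta(k)|\le2^{k-n+1}\sigma^m$ for $k\ge1$. In the same way $\mu_{\tilde\Theta}$ satisfies \eqref{quad:eq} with $m$ in place of $n$. By Lemma \ref{quad:lem} and \eqref{dual:eq},
\begin{equation}\label{cauchy:eq}
|g(V_n,\lambda)-g^\circ(V_m,\lambda)|\lesssim n^{-1/4},\qquad n\le m\le2n .
\end{equation}

Applied to the equal arcs, \eqref{cauchy:eq} shows that $g^\circ(V_{2^k},\lambda)$ converges to some $g_*$ at the rate $O(2^{-k/4})$. Using \eqref{cauchy:eq} once more, with $m$ a power of two, we get the first assertion. Since $\hat\mu_N(k)=0$ for $0<|k|<N$, the second assertion follows from the first one and Lemma \ref{quad:lem}.

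It remains to show that $g_*>0$. The projections onto $V_n$ in $L^2(\lambda)$ converge strongly to the projection $Q$ onto $H^2$. So by \eqref{glow:eq}, $g_*\gtrsim\|Q_{AC}Q_{CB}\|^8$. Off the diagonal $Q$ has the kernel $(1-e^{i(s-t)})^{-1}$. Measure the angles from the initial point of $A$. Then, up to a non-vanishing factor, the kernel of $Q_{AC}Q_{CB}$ is
\[
\int_C\frac{dy}{\sin\frac{y-s}2\,\sin\frac{y-t}2},\qquad s\in A,\quad t\in B .
\]
The integrand is positive, because $0\le s<t<y<2\pi$. Hence $Q_{AC}Q_{CB}\ne0$.
\end{proof}

\end{document}
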